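\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sS}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\title{A Dwyer-Kan theorem for Goodwillie calculus}
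\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two $\infty$-categories have the same Goodwillie calculus. The $\infty$-category of $n$-excisive functors from $\C$ to spaces, with no additional structure, determines an $\infty$-category $\Q_n\C$ and is determined by it. For pointed $\C$ this is the category of compact objects in Heuts's $n$-th Goodwillie approximation. Every equivalence between categories of $n$-excisive functors is induced by two functors between domains that satisfy a polynomial form of the conditions of Dwyer and Kan. We also treat small functors on presentable $\infty$-categories. Finally, we give axioms for calculus: an $\infty$-topos is the category of $n$-excisive functors on a pointed domain if and only if it is $n$-nilpotent, $n$-smooth and compactly generated.
\end{abstract}

\maketitle

\section*{Introduction}

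How much does a category of functors know about their domain? For diagrams of spaces the answer is due to W.G.~Dwyer and D.~Kan, \cite{DK}. Restriction along $f\colon\C\to\D$ is an equivalence of homotopy theories exactly when $f$ is an $r$-equivalence, meaning that $f$ is fully faithful on mapping spaces and every object of $\D$ is a retract, up to homotopy, of an object in its image. B.~Chorny and D.~White, \cite{CW}, proved a version for small homotopy functors on combinatorial model categories. They deduced that Goodwillie's calculus, \cite{Goo}, is invariant under Quillen equivalence of the domain.

Equivalence of the domains is far from necessary for this conclusion. Pointed spaces and simply connected pointed spaces have the same $n$-excisive functors for every $n$, while finite pointed spaces and finite spectra have the same ones for $n=1$. The purpose of this paper is to find the exact condition, and then to identify the categories that occur as categories of $n$-excisive functors.

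Let $\C$ and $\D$ have finite colimits and a terminal object. Write $\Exc^n\C$ for the $\infty$-category of $n$-excisive functors from $\C$ to spaces, and $P_n$ for $n$-excisive approximation. We call a functor $f\colon \C\to\D$ preserving finite colimits and the terminal object an \emph{$r_n$-equivalence} if
\begin{itemize}
\item the map $P_n\hom(X,-)\to P_n\hom(fX,f-)$ is an equivalence for every $X\in\C$, and
\item every object of $\D$ has an iterated suspension which is a pointed retract of the image of a pointed object of $\C$.
\end{itemize}
These are the functors inducing an equivalence $\Exc^n\D\to\Exc^n\C$ (Theorem~\ref{thm:DK}).

Our first main result, Theorem~\ref{thm:morita}, says that there are no other equivalences. We recover from the abstract $\infty$-category $\Exc^n\C$ a category $\Q_n\C$, which receives an $r_n$-equivalence from $\C$, and we prove that the space of equivalences $\Exc^n\C\simeq\Exc^n\D$ is the space of equivalences $\Q_n\C\simeq\Q_n\D$. For pointed $\C$, the category $\Q_n\C$ consists of the compact objects in the $n$-th Goodwillie approximation of G.~Heuts, \cite{Heuts}. Thus two pointed compactly generated $\infty$-categories have equivalent categories of finitary $n$-excisive functors if and only if their $n$-th Goodwillie approximations are equivalent.

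In a category of diagrams the retracts of representable functors are recognized by the fact that maps out of them commute with all colimits. This fails in $\Exc^n\C$. Nor can $\C$ be read off from the points of the $\infty$-topos $\Exc^n\C$, because there is only one point. What we use instead is Goodwillie's formula $P_1F=\colim_k\Omega^kF\Sigma^k$. It says that, up to looping, a map out of a representable functor is the same as a map out of its linearization. This property makes no reference to $\C$, and we call the objects that have it, and whose linearization is compact, \emph{coordinates}.

Our second main result, Theorem~\ref{thm:recognition}, is a recognition theorem. In the work of M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \cite{ABFJ,ABFJ3}, the $\infty$-topos $\Exc^n\C$ plays the role of the ring $k[x_1,x_2,\dots]/\mathfrak m^{n+1}$. Such rings are characterized by nilpotence of $\mathfrak m$ and a lifting property. We prove that the corresponding conditions, together with compact generation, characterize the $\infty$-topoi $\Exc^n\C$ with $\C$ pointed. The proof constructs coordinates from the lifting property. Unlike those of a power series ring, they involve no choices.

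Some parts of this picture are known. Proposition~\ref{prop:universal} is a form of the description of the Goodwillie tower in \cite{ABFJ,ABFJ3}; we include a proof. In the pointed case, $r_n$-equivalences are a variant of Heuts's weak $n$-excisive approximations, and Theorem~\ref{thm:DK} is close to his work. It is the easy part. For $n=1$ and pointed domains the main theorems amount to stable Morita theory, as in \cite{SS}, applied to the $\infty$-topoi of parametrized objects of \cite{Hoyois}. Our lifting property is a nilpotent version of the injectivity studied by Anel and D.~Lejay, \cite{AL}. To our knowledge, the reconstruction of the domain and the recognition theorem are new for $n\geq2$.

The paper is organized as follows. The preliminary section treats excisive functors and nilpotent $\infty$-topoi. Coordinates are introduced in Section~\ref{sec:coordinates} and computed for stable domains in Section~\ref{sec:example}. Section~\ref{sec:DK} contains the Dwyer-Kan theorem and the classification of equivalences, for pointed and unpointed domains. The recognition theorem, which we prove for pointed domains only, occupies Section~\ref{sec:recognition}. In Section~\ref{sec:small} we return to small functors. The comparison with Heuts's approximations is made in Appendix~\ref{sec:heuts}.

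\section{Preliminaries}

We use $\infty$-categories as in \cite{HTT}. The $\infty$-category of spaces is $\sS$, mapping spaces are denoted by $\hom$, and $n\geq1$ is fixed. A \emph{morphism} of $\infty$-topoi is a functor preserving colimits and finite limits; it goes in the direction of the inverse image. A \emph{localization} is a morphism with a fully faithful right adjoint.

\begin{definition}
A \emph{domain} is a small $\infty$-category with finite colimits and a terminal object $*$. It is \emph{pointed} if $*$ is also initial. A \emph{map of domains} is a functor preserving finite colimits and the terminal object.
\end{definition}

If $\C$ is a domain, so is the category $\C_*$ of pointed objects. So is each slice $\C_{/X}$, which accounts for calculus at an arbitrary object $X$.

Put $R^X=\hom(X,-)\in\sS^\C$. A functor $\C\to\sS$ is \emph{$n$-excisive} if it takes strongly cocartesian $(n+1)$-cubes $\{X_U\}$ to cartesian cubes. Equivalently, it is local with respect to the maps
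\begin{equation}\label{eq:gap}
\gamma\colon\colim_{U\neq\emptyset}R^{X_U}\longrightarrow R^{X_\emptyset}.
\end{equation}
For a finite set $U$, let $X*U$ be the coproduct under $X$ of $|U|$ copies of $X\to*$. Goodwillie's approximation is $P_nF=\colim_kT_n^kF$, where $T_nF(X)$ is the limit of $F(X*U)$ over the nonempty $U\subset\{0,\dots,n\}$. We need three facts from \cite[\S1 and Lemma~3.2]{Goo}; see \cite[\S\S6.1.1, 6.1.3]{HA} for this generality.
\begin{enumerate}
\item[(G1)] $P_n\colon\sS^\C\to\Exc^n\C$ is a localization, $P_nF(*)\simeq F(*)$, and $n$-excisive functors are closed under filtered colimits.
\item[(G2)] If $f$ preserves pushouts and the terminal object, then $f^*$ preserves $n$-excisive functors and commutes with $P_n$.
\item[(G3)] If $G\colon\C^{n+1}\to\sS$ is contractible whenever one argument is $*$, then $P_n$ of its diagonal is contractible.
\end{enumerate}
So $\Exc^n\C$ is an $\infty$-topos, generated by the compact objects $h_X=P_nR^X$, and $\hom(h_X,F)=F(X)$. The functor $X\mapsto h_X$ takes finite colimits to limits.

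Let $SY=Y*\{0,1\}$, pointed by the first cone point. On pointed objects $S$ is the suspension $\Sigma$.

\begin{lemma}\label{lem:wedge}
Suppose that a map $\alpha$ in $\sS^\C$ is an equivalence on all finite wedges of copies of $S^kY$, for all large $k$. Then $P_n\alpha$ is an equivalence at $Y$.
\end{lemma}
\begin{proof}
For nonempty $U_1,\dots,U_k$, the object $Y*U_1*\dots*U_k$ is such a wedge. Hence $T_n^k\alpha$ is an equivalence at $Y$ for all large $k$.
\end{proof}

The next lemma will reduce unpointed domains to pointed ones.

\begin{lemma}\label{lem:slice}
Let $\E=\Exc^n\C$ and $I=h_*$.
\begin{enumerate}
\item A map of $\E$ is $\infty$-connected if and only if it is an equivalence at $*$. In particular, $I$ is the initial $\infty$-connected object.
\item There is an equivalence $\Exc^n\C_*\simeq\E_{/I}$ taking $h_X$, for $X\in\C_*$, to $h_X\to h_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
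(1) Evaluation at $*$ is a morphism $\E\to\sS$, so it inverts $\infty$-connected maps. For the converse, apply the following observation to the images of a map and of its iterated diagonals: a monomorphism $F\to G$ which is an equivalence at $*$ is an equivalence. Indeed, for $U\neq\emptyset$ the map $X\to X*U$ factors through $*$, so $G(X)\to G(X*U)$ lands in $F(X*U)$. Since $F\simeq T_nF$ and $G\simeq T_nG$, every point of $G(X)$ lies in $F(X)$. The last assertion holds because $I(*)\simeq *$ and $\hom(I,A)=A(*)$.

(2) Let $u\colon\C_*\to\C$ be the forgetful functor. Left Kan extension $u_!$ identifies $\sS^{\C_*}$ with the slice of $\sS^\C$ over $R^*$. From this slice $P_n$ induces a localization onto $\E_{/I}$, which inverts $\alpha$ exactly when $u_!\alpha$ is a $P_n$-equivalence. By (G2), both $u_!$ and $u^*$ preserve $P_n$-equivalences. As $\alpha$ is a base change of $u^*u_!\alpha$, this localization inverts precisely the $P_n$-equivalences.
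\end{proof}

Now we turn to intrinsic properties. The first condition below is what Lawvere calls a quality type, \cite{Lawvere}.

\begin{definition}
An $\infty$-topos $\E$ is \emph{infinitesimal} if the constant functor $\sS\to\E$ is fully faithful and its right adjoint $\Gamma=\hom(1,-)$ is also its left adjoint. An object $A$ is then \emph{reduced} if $\Gamma A\simeq*$. We say that $\E$ is \emph{$n$-nilpotent} if it is infinitesimal and $A_0\wedge\dots\wedge A_n\simeq1$ for all reduced $A_0,\dots,A_n$.
\end{definition}

In an infinitesimal $\infty$-topos $\Gamma$ is a morphism. Reduced objects, and maps between them, are pointed in a unique way. The full subcategory $\E^\red$ is closed under limits, pushouts, filtered colimits and smash products. It is reflective, the reflection of $F$ being the cofiber of $\Gamma F\to F$. Every object $F$ maps to the constant object $\Gamma F$ with reduced fibers.

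For pointed $\C$ the $\infty$-topoi $\sS^\C$ and $\Exc^n\C$ are infinitesimal, with $\Gamma F=F(*)$. The latter is $n$-nilpotent by (G3).

\begin{lemma}\label{lem:connected}
A pointed object $A$ of an $\infty$-topos with $A^{\wedge(n+1)}\simeq1$ is connected. Consequently, in an $n$-nilpotent $\infty$-topos, a map $\alpha$ of reduced objects is an equivalence if its fiber is trivial, or if $\Omega\alpha$ is an equivalence. Morphisms of $n$-nilpotent $\infty$-topoi preserve reduced objects.
\end{lemma}
\begin{proof}
Truncation preserves finite products and colimits, so $Z=\tau_{\leq0}A$ has trivial $(n+1)$-st smash power in the ordinary topos of discrete objects. Therefore the fat wedge is all of $Z^{n+1}$. Its preimage under the diagonal is the base point, so $Z=1$.

A map to a connected object is an equivalence if its fiber is trivial, and a connected object with trivial loop object is trivial. This gives the second assertion. Finally, if $A$ is reduced and $\Phi$ is a morphism, then all $\Omega^kA$ are connected. Hence so are all the loop spaces of $\Gamma\Phi A$, which is therefore contractible.
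\end{proof}

\begin{proposition}\label{prop:universal}
Let $\C$ be a pointed domain.
\begin{enumerate}
\item A morphism $\Phi$ out of $\sS^\C$ factors through $P_n$ if and only if it takes all smash products of $n+1$ representable functors to $1$.
\item If $\E$ is $n$-nilpotent, then morphisms $\Exc^n\C\to\E$ correspond, by restriction, to left exact functors $\C^\op\to\E^\red$.
\item Every $n$-nilpotent $\infty$-topos is a localization of $\Exc^n\C$ for some pointed domain $\C$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Necessity is (G3). Conversely, the fiber of the map $\gamma$ in \eqref{eq:gap} is the join of the functors $R^{Y_i}$, where $Y_i=X_{\{i\}}/X_\emptyset$. This join is $\Sigma^n(R^{Y_0}\wedge\dots\wedge R^{Y_n})$. So $\Phi\gamma$ has trivial fiber, and its target is connected by Lemma~\ref{lem:connected}.

(2) Morphisms $\sS^\C\to\E$ correspond to left exact functors $\C^\op\to\E$, \cite[6.1.5.2]{HTT}. Apply (1) and Lemma~\ref{lem:connected}.

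(3) Choose a regular cardinal $\kappa$ such that the reduced objects which are $\kappa$-compact in $\E$ are closed under finite limits and generate $\E^\red$ under $\kappa$-filtered colimits, \cite[\S5.4.7]{HTT}. Let $\C^\op$ consist of these objects. We obtain a morphism $\rho\colon\Exc^n\C\to\E$ with right adjoint $NF=\hom(-,F)$. The counit $\rho NF\to F$ is an equivalence for $F\in\C^\op$, hence for reduced $F$. It is an equivalence for constant $F$, since $N$ preserves constant objects. As $\rho N$ is left exact, the general case follows by comparing fibers over $\Gamma F$.
\end{proof}

Let $\E\subset\Exc^n\C$ be as in (3), and put $\E_1=\E\cap\Exc^1\C$. The reflection $\E\to\E_1$ is a localization, \cite[6.2.1.2]{HTT}. By (1) and (G3) it is the initial morphism out of $\E$ taking all smash products of two reduced objects to $1$. Hence it is independent of $\C$ and functorial in $\E$. The reduced objects of $\E_1$ will be called \emph{linear}. They form the \emph{cotangent category} $\V(\E)$, and we write
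\[
d\colon\E^\red\longrightarrow\V(\E)
\]
for the reflection. For $\E=\Exc^n\C$ we have $d=P_1$, and $\V(\E)$ is the stable $\infty$-category of reduced excisive functors, \cite[1.4.2.16]{HA}. In general $\V(\E)$ is a left exact reflection of such a category, so it is presentable and stable.

\section{Coordinates}\label{sec:coordinates}

For an infinitesimal $\infty$-topos $\E$, let $\T(\E)$ be the colimit of the sequence $\E^\red\xrightarrow{\Omega}\E^\red\xrightarrow{\Omega}\cdots$. This is the dual of the Spanier-Whitehead construction, \cite[\S C.1.1]{SAG}. Thus $\T(\E)$ is stable, the functor $\E^\red\to\T(\E)$ is left exact, and every object of $\T(\E)$ is an iterated suspension of a reduced object. We denote its mapping spaces by $\{A,F\}$. For reduced objects,
\[
\{A,F\}=\colim_k\hom(\Omega^kA,\Omega^kF).
\]
If $\E$ is $n$-nilpotent, then $d$ extends to an exact functor $\T(\E)\to\V(\E)$, and $\{A,G\}=\hom(dA,G)$ for linear $G$. A morphism $\Phi$ of $n$-nilpotent $\infty$-topoi induces exact functors on $\T$ and $\V$ which commute with $d$. We denote them by $\Phi$ as well. The one on $\V$ preserves colimits.

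\begin{definition}\label{def:coordinate}
Let $\E$ be $n$-nilpotent. An object $A\in\T(\E)$ is a \emph{coordinate} if $dA$ is compact in $\V(\E)$ and
\[
\{A,F\}\longrightarrow\hom(dA,dF)
\]
is an equivalence for every $F\in\T(\E)$. A reduced object of $\E$ is a coordinate if its image in $\T(\E)$ is. We write $\Q(\E)$ for the opposite of the full subcategory of $\E^\red$ spanned by the coordinates.
\end{definition}

\begin{lemma}\label{lem:thick}
Coordinates in $\E^\red$ are closed under finite limits and retracts, and $A$ is a coordinate if and only if $\Omega A$ is. A coordinate with $dA=0$ is trivial. The category $\Q(\E)$ is a pointed domain.
\end{lemma}
\begin{proof}
The coordinates form a thick subcategory of $\T(\E)$, and $d$ embeds it fully into the compact objects of $\V(\E)$. This gives the closure properties. If $dA=0$, then some $\Omega^kA$ is trivial, and so is $A$ by Lemma~\ref{lem:connected}.

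It also follows that there is only a set of coordinates up to equivalence in $\T(\E)$. A reduced object $A$ is connected, so it is determined by the group object $\Omega A$, and a given object carries only a set of group structures. Hence only a set of reduced objects have a given image in $\T(\E)$, and $\Q(\E)$ is essentially small.
\end{proof}

The first part of the next lemma is Goodwillie's formula for $P_1$, in the form we need.

\begin{lemma}\label{lem:formula}
Let $\C$ be a pointed domain and $X\in\C$.
\begin{enumerate}
\item For every reduced $F\in\sS^\C$, the map $\{R^X,F\}\to\hom(P_1R^X,P_1F)$ is an equivalence.
\item The object $h_X$ is a coordinate of $\Exc^n\C$.
\item Every compact object of $\V(\Exc^n\C)$ is a retract of some $\Sigma^kdh_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $G_F(X)=\{R^X,F\}$. This is an excisive functor of $X$, because $\T(\sS^\C)$ is stable. Since $\Omega^kR^X=R^{\Sigma^kX}$, the map $G_F\to G_{P_1F}$ is a colimit of maps $\Omega^kF\Sigma^k\to\Omega^k(P_1F)\Sigma^k$. These are $P_1$-equivalences by (G1) and (G2). So $G_F\to G_{P_1F}$ is a $P_1$-equivalence of excisive functors, and hence an equivalence. Finally, $G_{P_1F}(X)=\hom(P_1R^X,P_1F)$.

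(2) If $F$ is reduced and $n$-excisive, then $\{h_X,\Sigma^kF\}=\{R^{\Sigma^kX},F\}$, so (1) applies. The object $dh_X=P_1R^X$ corepresents evaluation at $X$ and is therefore compact.

(3) The objects $\Sigma^kdh_Y$ are compact generators. By (1), with $F$ representable, every map between two of them is a shift of a map induced from $\C$. So they span a stable subcategory, and every compact object is a retract of one of them.
\end{proof}

\begin{proposition}\label{prop:coordinates}
Let $\C$ be a pointed domain. A reduced object $A$ of $\Exc^n\C$ is a coordinate if and only if $\Omega^kA$ is a retract of $h_X$ for some $k$ and $X$.
\end{proposition}
\begin{proof}
Sufficiency follows from Lemmas~\ref{lem:thick} and~\ref{lem:formula}. If $A$ is a coordinate, then some $d\Omega^kA$ is a retract of some $dh_X$. Since $d$ is fully faithful on coordinates, $\Omega^kA$ is a retract of $h_X$ in $\T(\Exc^n\C)$. The two maps, and the homotopy from their composite to the identity, exist in $\Exc^n\C$ after looping $j$ times for some $j$. Thus $\Omega^{k+j}A$ is a retract of $h_{\Sigma^jX}$.
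\end{proof}

\section{Motivating example}\label{sec:example}

For stable domains the coordinates can be written down.

\begin{proposition}\label{prop:stable}
If $\C$ is stable, then $\Q(\Exc^n\C)$ is the idempotent completion of $\C$.
\end{proposition}
\begin{proof}
Representable functors are linear, so $h_X=R^X$, and their retracts are coordinates. If $A$ is a coordinate, then some $\Omega^kA$ is a retract of some $R^X$. By Lemma~\ref{lem:connected} the map $A\to dA$ is an equivalence. So $A$ is linear, and it is a retract of $R^{\Sigma^{-k}X}$.
\end{proof}

\begin{example}
Let $\C$ be the category of finite spectra and $n\geq2$. By Proposition~\ref{prop:universal} there is a morphism $\Phi\colon\Exc^n\C\to\Exc^n\C$ with
\[
(\Phi h_Y)(X)=\hom(Y,X)\times\hom(Y,X\wedge X).
\]
It is the analog of the substitution $x\mapsto x+x^2$. By (G3) it induces the identity on the cotangent category, so experience with power series suggests that it is invertible. It is not. For $Y$ the sphere, the second factor is a nontrivial retract of $\Phi h_Y$ which is killed by $d$. Hence $\Phi h_Y$ is not a coordinate, whereas an equivalence must preserve coordinates.
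\end{example}

We show next that no nonlinear substitution is invertible, for any domain.

\section{Dwyer-Kan theorem for Goodwillie calculus}\label{sec:DK}

\subsection{Equivalences induced by a functor}
Let $f\colon\C\to\D$ be a map of domains. By (G2), the functor $f^*\colon\Exc^n\D\to\Exc^n\C$ preserves limits and colimits. Its left adjoint $f_!$ satisfies $f_!h_X=h_{fX}$.

\begin{definition}\label{def:rn}
The map $f$ is an \emph{$r_n$-equivalence} if
\begin{enumerate}
\item $P_n\hom(X,-)\to P_n\hom(fX,f-)$ is an equivalence for all $X\in\C$, and
\item for every $Y\in\D$ there are $k\geq1$ and $X\in\C_*$ such that $S^kY$ is a retract of $fX$ in $\D_*$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:DK}
The functor $f^*\colon\Exc^n\D\to\Exc^n\C$ is an equivalence if and only if $f$ is an $r_n$-equivalence.
\end{theorem}
\begin{proof}
The map in (1) is the unit $h_X\to f^*f_!h_X$. Both functors preserve colimits, so (1) holds exactly when $f_!$ is fully faithful.

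Assume (2). For $j\geq k$, every finite wedge of copies of $S^jY$ is a retract of an object in the image of $f$. So $f^*$ is conservative by Lemma~\ref{lem:wedge}. Together with (1), this makes $f^*$ an equivalence.

Conversely, let $f_!$ be an equivalence; we must prove (2). Slicing over $h_*$ and using Lemma~\ref{lem:slice}, we obtain an equivalence $\Exc^n\C_*\simeq\Exc^n\D_*$ taking $h_X$ to $h_{fX}$. By Lemma~\ref{lem:formula}(3), the compact object $dh_{SY}$ is then a retract of some $\Sigma^kdh_{fX}$. By Lemma~\ref{lem:formula}(1), after enough suspensions this retraction comes from $\D_*$.
\end{proof}

For instance, the inclusion of the simply connected objects into finite pointed spaces is an $r_n$-equivalence for all $n$, but not an $r$-equivalence.

\subsection{General case}
We now consider arbitrary equivalences. Let $\C$ be a domain, not necessarily pointed, and $\E=\Exc^n\C$. By Lemma~\ref{lem:slice}, $\E$ has an initial $\infty$-connected object $I$, and $\E_{/I}$ is $n$-nilpotent. If $A$ is $\infty$-connected, then the first projection $I\times_AI\to I$ is a reduced object of $\E_{/I}$.

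\begin{definition}
An $\infty$-connected object $A\in\E$ is a \emph{coordinate} if $I\times_AI$ is a coordinate of $\E_{/I}$. We write $\Q_n\C$ for the opposite of the full subcategory of $\E$ spanned by the coordinates.
\end{definition}

This definition uses only the $\infty$-category $\E$. If $\C$ is pointed, then $I=1$ and $I\times_AI=\Omega A$, so $\Q_n\C=\Q(\E)$.

\begin{theorem}\label{thm:morita}
Let $\C$ and $\D$ be domains.
\begin{enumerate}
\item The category $\Q_n\C$ is a domain, and $X\mapsto h_X$ defines an $r_n$-equivalence $h\colon\C\to\Q_n\C$.
\item Restriction to coordinates is a homotopy equivalence from the space of equivalences $\Exc^n\C\to\Exc^n\D$ to the space of equivalences $\Q_n\C\to\Q_n\D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\E=\Exc^n\C$ and $\Q=\Q_n\C$.

(1) We have $I\times_{h_X}I=h_{SX}$, so every $h_X$ is a coordinate by Lemma~\ref{lem:formula}. This includes $1=h_\emptyset$ and $I=h_*$. The functor $A\mapsto I\times_AI$ preserves pullbacks, so coordinates are closed under finite limits. The map $I\to A$ is an effective epimorphism, so $A$ is determined by $I\times_AI$ with its groupoid structure. Hence $\Q$ is essentially small by Lemma~\ref{lem:thick}. It is thus a domain with terminal object $I$, and $h$ is a map of domains.

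Since $\hom_\Q(h_X,h_Y)=\hom_\E(h_Y,h_X)=h_X(Y)$, the map
\[
\hom_\C(X,-)\longrightarrow\hom_\Q(hX,h-)
\]
is the approximation $R^X\to P_nR^X$. This gives Definition~\ref{def:rn}(1). The pointed object $S^kA$ of $\Q$ is $\Omega^{k-1}(I\times_AI)$, formed in $\E_{/I}\simeq\Exc^n\C_*$. So Definition~\ref{def:rn}(2) follows from Proposition~\ref{prop:coordinates}.

(2) For $F\in\E$ let $NF=\hom_\E(-,F)\colon\Q\to\sS$. We claim that $NF$ is $n$-excisive. A strongly cocartesian $(n+1)$-cube in $\Q$ is a strongly cartesian cube $\{A_U\}$ of $\infty$-connected objects of $\E$. The base change of $\colim_{U\neq\emptyset}A_U\to A_\emptyset$ along the effective epimorphism $I\to A_\emptyset$ is a join of $n+1$ reduced objects of $\E_{/I}$, so it is an equivalence. Therefore the cube is cocartesian in $\E$, which proves the claim.

Clearly $h^*N\simeq\Id$, and $h^*$ is an equivalence by (1) and Theorem~\ref{thm:DK}. So $N\colon\E\to\Exc^n\Q$ is an equivalence which restricts to the Yoneda embedding on $\Q^\op$. The same holds for $\D$. Consequently every equivalence $\Q_n\C\to\Q_n\D$ extends to an equivalence $\Exc^n\C\to\Exc^n\D$. Moreover, $\E$ is a localization of $\sS^\Q$, so restriction to $\Q^\op$ is fully faithful on colimit-preserving functors out of $\E$. Hence the map in (2) is an inclusion of components which meets every component.
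\end{proof}

Choose a simplicial category presenting $\C$. The \emph{$n$-excisive model structure} on simplicial functors from it to simplicial sets is the left Bousfield localization of the projective model structure at the maps \eqref{eq:gap}. It is combinatorial and presents $\Exc^n\C$.

\begin{corollary}\label{cor:tfae}
For domains $\C$ and $\D$ the following are equivalent.
\begin{enumerate}
\item $\Exc^n\C$ and $\Exc^n\D$ are equivalent $\infty$-categories.
\item $\Q_n\C$ and $\Q_n\D$ are equivalent.
\item There are $r_n$-equivalences $\C\to\Q\leftarrow\D$ for some domain $\Q$.
\item For every presentable $\infty$-category $\mathcal M$, the categories of $n$-excisive functors $\C\to\mathcal M$ and $\D\to\mathcal M$ are equivalent.
\item The $n$-excisive model structures for $\C$ and $\D$ are connected by a chain of Quillen equivalences.
\end{enumerate}
\end{corollary}
\begin{proof}
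The first three are equivalent by Theorems~\ref{thm:DK} and~\ref{thm:morita}. An $n$-excisive functor $\C\to\mathcal M$ is the same as a limit-preserving functor $\mathcal M^\op\to\Exc^n\C$, so (1) and (4) are equivalent. For (5) see \cite[A.3.7.7]{HTT}.
\end{proof}

Theorem~\ref{thm:morita} also computes symmetries. By Proposition~\ref{prop:stable}, the space of self-equivalences of the category of $n$-excisive functors on finite spectra is the space of invertible spectra, for every $n$.

\section{Recognition of categories of excisive functors}\label{sec:recognition}

\begin{definition}
An $n$-nilpotent $\infty$-topos $\E$ is \emph{$n$-smooth} if, for every localization $\Y\to\Y'$ of $n$-nilpotent $\infty$-topoi, every morphism $\E\to\Y'$ lifts, up to equivalence, to a morphism $\E\to\Y$.
\end{definition}

We need an analog of Nakayama's lemma, and we begin with a test for linearity.

\begin{lemma}\label{lem:linear}
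Let $G$ be a reduced object of an $n$-nilpotent $\infty$-topos $\E$. If $\hom(A\wedge B,G)\simeq*$ for all reduced $A$ and $B$, then $G$ is linear.
\end{lemma}
\begin{proof}
Let $Z=\Sigma A\wedge B$. The internal mapping object $G^Z$ is reduced, since $\hom(Z,G)\simeq*$. The fiber $H$ of the evaluation $G^Z\to G$ is reduced, and $\hom(H,H)=\hom(H\wedge Z,G)\simeq*$. So $H$ is trivial, and $G\simeq G^Z$ by Lemma~\ref{lem:connected}.

Let $g\colon P\to Q$ be a map with fiber $Z$ and pointed connected target. The unit $G\times Q\to g_*g^*(G\times Q)$ in $\E_{/Q}$ becomes $G\to G^Z$ after base change along $1\to Q$, so it is an equivalence. Taking sections shows that $G$ is $g$-local. Now embed $\E$ in some $\Exc^n\C$. For squares, the images in $\E$ of the maps \eqref{eq:gap} have the form just considered. Hence $G\in\Exc^1\C$.
\end{proof}

\begin{lemma}\label{lem:nakayama}
Let $\E$ be $n$-nilpotent, and let $\mathcal G$ be a class of reduced objects closed under finite products. Suppose that a linear object $G$ is trivial whenever $\hom(A,G)\simeq*$ for all $A\in\mathcal G$. Then the functors $\hom(A,-)$, for $A\in\mathcal G$, are jointly conservative on $\E$.
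\end{lemma}
\begin{proof}
A map inverted by these functors is inverted by $\Gamma$, since $1\in\mathcal G$. Pass to its fibers over the points of $\Gamma$ and use Lemma~\ref{lem:connected}. It remains to show that a reduced $F$ with $\hom(A,F)\simeq*$ for all $A\in\mathcal G$ is trivial.

Consider the statement $(H_m)$ that $\hom(B_1\wedge\dots\wedge B_m,F)\simeq*$ for all reduced $B_1,\dots,B_m$. Nilpotence gives $(H_{n+1})$, and $(H_1)$ implies that $F$ is trivial. We show that $(H_{m+1})$ implies $(H_m)$ for $m\geq1$.

The assertion of $(H_m)$ holds when all $B_i$ lie in $\mathcal G$, because a smash product is an iterated cofiber of products. We free the variables one at a time. Let $B$ be the smash product of $m-1$ reduced objects, with $B=S^0$ if $m=1$. There is a reduced object $G$ with
\[
\hom(C,G)=\hom(C\wedge B,F)\qquad\text{for all reduced }C.
\]
Namely, form the pointed internal mapping object from $B$ to $F$, and take the fiber of its map to its global sections. By $(H_{m+1})$ and Lemma~\ref{lem:linear}, $G$ is linear. So if $\hom(C\wedge B,F)$ is contractible for all $C\in\mathcal G$, then it is contractible for all reduced $C$.
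\end{proof}

\begin{theorem}\label{thm:recognition}
For an $\infty$-topos $\E$ the following are equivalent.
\begin{enumerate}
\item $\E\simeq\Exc^n\C$ for some pointed domain $\C$.
\item $\E$ is $n$-nilpotent, $n$-smooth and compactly generated.
\item $\E$ is $n$-nilpotent and $n$-smooth, and $\V(\E)$ is compactly generated.
\end{enumerate}
In this case one may take $\C=\Q(\E)$.
\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2), only smoothness needs proof. The right adjoint $i$ of a localization $\Y\to\Y'$ preserves limits and reduced objects. Given $\Phi\colon\Exc^n\C\to\Y'$, the left exact functor $X\mapsto i\Phi h_X$ defines a lift, by Proposition~\ref{prop:universal}.

From now on let $\E$ be $n$-nilpotent and $n$-smooth. Choose a localization $r\colon\F=\Exc^n\C\to\E$ with $\C$ pointed. Smoothness provides a morphism $s\colon\E\to\F$ with $rs\simeq\Id$. For $V\in\V(\E)$, call \emph{splitting data} a compact object $W\in\V(\F)$ together with maps
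\[
u\colon W\to sV,\qquad v\colon V\to rW,\qquad r(u)\circ v\simeq\Id_V.
\]
If $V$ has splitting data, then $\hom(V,-)$ is a retract of $\hom(W,s-)$, so $V$ is compact. Conversely, a compact $V$ has splitting data: write $sV$ as a filtered colimit of compact objects and apply $r$. By Lemma~\ref{lem:formula}(3), after replacing $V$ by some $\Omega^kV$ we may take $W=dh_X$.

(2)$\Rightarrow$(3). The categories $\E^\red$ and $\F^\red$ are compactly generated, since they are reflective and closed under filtered colimits. Let $A\in\E^\red$ be compact. As above, there are a compact $C\in\F^\red$ and a map $C\to sA$ such that $rC\to A$ has a section. The object $dC$ is compact by (G1), so applying $d$ gives splitting data for $dA$. The objects $dA$ are therefore compact generators of $\V(\E)$.

(3)$\Rightarrow$(1). Put $\Q=\Q(\E)$. By Proposition~\ref{prop:universal} the inclusion of $\Q^\op$ extends to a morphism $\rho\colon\Exc^n\Q\to\E$. Its right adjoint is $NF=\hom(-,F)$. We prove in three steps that $N$ is an equivalence.

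\emph{Step 1: $N$ is conservative.} Let $V\in\V(\E)$ have splitting data with $W=dh_X$. For $F\in\T(\E)$ consider the natural maps
\begin{align*}
\hom(V,dF)&\longrightarrow\hom(dh_X,dsF)\simeq\{h_X,sF\}\\
&\longrightarrow\{rh_X,F\}\longrightarrow\hom(V,dF).
\end{align*}
The first sends $g$ to $s(g)\circ u$, and the equivalence holds because $h_X$ is a coordinate. The second arrow applies $r$. The third applies $d$ and precomposes with $v$. The composite is precomposition with $r(u)\circ v$, so it is the identity.

Thus $\Psi=\hom(V,d-)$ is a direct summand of the corepresentable functor $\{rh_X,-\}$, in the stable $\infty$-category of left exact functors $\T(\E)\to\sS$. The projection onto the complementary summand is an endomorphism of $\{rh_X,-\}$ with cofiber $\Psi\oplus\Sigma\Psi$. This cofiber is corepresentable, so there is $A\in\T(\E)$ with
\[
\{A,-\}\simeq\hom(V\oplus\Omega V,d-).
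\]
Restricting to linear objects gives $dA\simeq V\oplus\Omega V$. The functor $\{A,-\}$ inverts the maps $F\to dF$, so $A$ is a coordinate. For large $j$, the object $\Omega^jA$ is represented by a reduced object.

It follows that for every compact $V\in\V(\E)$ and all large $j$, the object $\Omega^jV$ is a retract of $dB$ for some $B\in\Q^\op$. Since $\V(\E)$ is compactly generated, Lemma~\ref{lem:nakayama} applies to $\mathcal G=\Q^\op$.

\emph{Step 2: $N$ preserves colimits.} Let $A\in\Q^\op$, and take splitting data for some $d\Omega^kA$ with $W=dh_X$. Since $h_X$ and $\Omega^kA$ are coordinates, $u$ lifts to $\T(\F)$, while $v$ and the homotopy $r(u)\circ v\simeq\Id$ lift to $\T(\E)$. Looping further and changing $k$ and $X$ accordingly, we obtain maps in $\F$ and $\E$
\[
u\colon h_X\to sB,\qquad v\colon B\to rh_X,\qquad r(u)\circ v\simeq\Id_B,
\]
where $B=\Omega^kA$.

Let $K$ be a finite pointed space. The pointed cotensor $B^K$ is the object $K\otimes B$ of $\Q$, and $(h_X)^K=h_{K\otimes X}$. Both $r$ and $s$ preserve these cotensors. Using $u^K$ and $v^K$ we get maps
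\[
\hom(B^K,F)\longrightarrow\hom(h_{K\otimes X},sF)\longrightarrow\hom(B^K,F),
\]
natural in $K$ and in $F\in\E$, whose composite is the identity. Let $e_B$ and $e_X$ be the maps of domains $K\mapsto K\otimes B$ and $K\mapsto K\otimes X$. We have shown that $e_B^*N$ is a retract of $e_X^*s$, as a functor from $\E$ to $n$-excisive functors on finite pointed spaces. The functor $e_X^*s$ preserves colimits, hence so does $e_B^*N$.

The functor $e_B^*$ preserves colimits too. So for any diagram $\{F_i\}$ in $\E$, the map $\colim NF_i\to N\colim F_i$ in $\Exc^n\Q$ is an equivalence on all objects $K\otimes B$. These include the finite wedges of copies of the $j$-fold suspension of $A$ in $\Q$, for every $j\geq k$. By Lemma~\ref{lem:wedge} the map is an equivalence at $A$, and $A$ was arbitrary.

\emph{Step 3.} For $A\in\Q$, the functor $NA=R^A$ is $n$-excisive and so equals $h_A$. The unit $h_A\to N\rho h_A$ is therefore an equivalence. By Step 2 the unit is an equivalence on all objects, so $\rho$ is fully faithful. By Step 1 its right adjoint is conservative. Hence $\rho$ is an equivalence.
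\end{proof}

\section{Calculus of small functors}\label{sec:small}

The functors considered in \cite{CW} are small functors on a large category. Their $\infty$-categorical counterparts are the accessible functors $\A\to\sS$ on a presentable $\infty$-category $\A$, that is, the small colimits of representable functors. Let $\Exc^n\A$ denote the $\infty$-category of accessible $n$-excisive functors. In a larger universe $\A$ is a domain, so Definition~\ref{def:rn} and the category $\Q_n\A$ make sense.

\begin{theorem}
Let $\A$ and $\B$ be presentable $\infty$-categories.
\begin{enumerate}
\item A functor $f\colon\A\to\B$ preserving colimits and the terminal object induces an equivalence $\Exc^n\B\to\Exc^n\A$ if and only if it is an $r_n$-equivalence.
\item The space of equivalences $\Exc^n\A\to\Exc^n\B$ is homotopy equivalent to the space of equivalences $\Q_n\A\to\Q_n\B$.
\end{enumerate}
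In particular, a stable presentable $\infty$-category is determined, among such categories, by its small $n$-excisive functors.
\end{theorem}
\begin{proof}
Let $\widehat{\E}$ be the category of all $n$-excisive functors from $\A$ to large spaces. Accessible functors are closed under small colimits, finite limits and precomposition with $X\mapsto X*U$, hence under $P_n$. So $\Exc^n\A$ is the closure of the objects $h_X$ under small colimits in $\widehat\E$.

Let $\mathcal K$ be their closure under finite colimits and retracts. Then $\mathcal K$ is the category of compact objects in both $\Exc^n\A$ and $\widehat\E$, and these two categories are the free completions of $\mathcal K$ under small and under large filtered colimits. The same holds for $\B$, and $f_!$ preserves compact objects. Thus equivalences in either size correspond to equivalences of compact objects, and $f_!$ is an equivalence in one size exactly when it is in the other. Now apply Theorems~\ref{thm:DK} and~\ref{thm:morita} and Proposition~\ref{prop:stable} in the larger universe.
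\end{proof}

A Quillen equivalence induces an equivalence $f$, which is an $r_n$-equivalence for every $n$. This is the $\infty$-categorical form of the invariance theorem in \cite[\S6]{CW}.

\appendix
\section{Comparison with Goodwillie approximations}\label{sec:heuts}

We recall the definitions of \cite{Heuts}. Let $L\colon\A\rightleftarrows\B:\!G$ be an adjunction of pointed compactly generated $\infty$-categories in which $L$ preserves compact objects. It is a \emph{weak $n$-excisive approximation} of $\A$ if $\Id_\B$ is $n$-excisive and the unit and counit induce equivalences $P_n\Id_\A\simeq GL$ and $P_n(LG)\simeq\Id_\B$. It is \emph{strong} if, moreover, every weak $n$-excisive approximation of $\B$ is an equivalence. Heuts proves that $\A$ has a strong $n$-excisive approximation $P_n\A$, unique up to equivalence. We write $\A^\omega$ for the domain of compact objects. The category $\Exc^n\A^\omega$ is that of $n$-excisive functors $\A\to\sS$ preserving filtered colimits, \cite[\S6.1.5]{HA}.

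\begin{proposition}
There is an equivalence $(P_n\A)^\omega\simeq\Q_n\A^\omega$. Hence $\Exc^n\A^\omega\simeq\Exc^n\B^\omega$ if and only if $P_n\A\simeq P_n\B$.
\end{proposition}
\begin{proof}
Let $L\dashv G$ be the strong approximation, and let $f\colon\C\to\D$ be the restriction of $L$ to compact objects. We first check that $f$ is an $r_n$-equivalence. Maps out of a compact object commute with $P_n$, so the condition on the unit gives Definition~\ref{def:rn}(1). For $Y\in\D$, the counit gives a $P_n$-equivalence $\hom(Y,LG-)\to R^Y$ of reduced functors on $\D$. It is also a $P_1$-equivalence, so by Lemma~\ref{lem:formula}(1) it has a section after looping $k$ times for some $k$. This means that $\Sigma^kY$ is a retract of $LG\Sigma^kY$. By compactness it is a retract of some $fX$. Thus $\Q_n\C\simeq\Q_n\D$.

Representable functors on $\D$ are $n$-excisive, so $h\colon\D\to\Q_n\D$ is fully faithful. We claim that $\Ind h$ is a weak $n$-excisive approximation. Representable functors on $\Q_n\D$ are $n$-excisive by the proof of Theorem~\ref{thm:morita}, so the identity functor of $\Ind\Q_n\D$ is $n$-excisive. The unit is an equivalence. The counit is an equivalence on $\D$, hence on the finite wedges of all high suspensions of any $A\in\Q_n\D$. By Lemma~\ref{lem:wedge} it becomes an equivalence at $A$ after applying $P_n$. All the functors involved preserve filtered colimits, so the claim follows.

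Since $L\dashv G$ is strong, $\Ind h$ is an equivalence. As $\D$ is idempotent complete, so is $h$ an equivalence. The last assertion now follows from Corollary~\ref{cor:tfae}.
\end{proof}

\end{document}
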